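\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\sA}{\mathcal A}
\newcommand{\sF}{\mathcal F}
\newcommand{\sH}{\mathcal H}
\newcommand{\sI}{\mathcal I}
\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
\newcommand{\sX}{\mathcal X}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rk}{rk}

\title{Degenerations of projective spaces and their section rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
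\subjclass[2020]{14D06, 14J45, 14J28}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of H\"oring and Peternell on degenerations of $\PP^n$. A degree count for first jets shows that a degeneration with semistable tangent sheaf is $\PP^n$; here normality suffices in place of the klt hypothesis. The canonical degenerations of $\PP^3$ are classified by lifting the equations of a K3 surface of degree four.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}

By the theorem of Kobayashi and Ochiai \cite{KO73}, the only Fano manifold of dimension $n$ and index $n+1$ is $\PP^n$. Consequently a smooth projective limit of projective spaces is a projective space. Singular limits are plentiful: see Manetti \cite{Man91} and Hacking--Prokhorov \cite{HP10} for surfaces, and DeVleming--Li--Torres \cite{DLT26} for higher dimension. H\"oring and Peternell \cite{HP24} proved two theorems which restrict these limits, and the purpose of this paper is to simplify the proofs of both.

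The first is \cite[Thm.1.2]{HP24}, where $X$ is also assumed to be klt.

\begin{theorem}\label{thm-stability}
Let $X$ be a normal degeneration of $\PP^n$ whose tangent sheaf is semistable with respect to some ample divisor. Then $X\simeq\PP^n$.
\end{theorem}

The second is \cite[Thm.1.3]{HP24}.

\begin{theorem}\label{thm-three}
A degeneration $X$ of $\PP^3$ with canonical singularities is isomorphic to one of the following:
\begin{enumerate}
\item $\PP^3$;
\item the cone obtained from $\PP(\sO_Q\oplus\sO_Q(-K_Q))$ by contracting the section $\PP(\sO_Q)$, where $Q\subset\PP^3$ is a normal quadric;
\item the threefold $X_u$ of Example \ref{ex-Xu}, which is the variety of \cite[Ex.7.16]{HP24}.
\end{enumerate}
\end{theorem}

The proofs in \cite{HP24} study the rational map defined by the limit $H$ of the hyperplane class. For the first theorem they pass to a $\Q$-factorialisation and resolve this map. They then use a $\Delta$-genus theory for Weil divisors if the map is generically finite, and adjunction theory on a resolution of its image if it is not. For the second theorem they run minimal model programs and analyse a del Pezzo fibration and a conic bundle.

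For Gorenstein $X$, Theorem \ref{thm-three} was first proved by Ascher, DeVleming and Liu \cite[Thm.1.5]{ADL23}, as a consequence of their description of the wall crossings for K-moduli of quartic surfaces. They also show that $X_u$ does occur as a degeneration. See \cite{CLS26} for recent applications of the classification.

\subsection{Outline of the paper}

In both proofs we compute the ring $R=\bigoplus_{k\geq 0} H^0(X,kH)$ directly. Section \ref{sec-setup} constructs $H$.

Theorem \ref{thm-stability} is proved in Section \ref{sec-stability}, working only on the smooth locus of $X$. A relation between the first jets of independent sections of $H$ would have a non-zero second fundamental form, and semistability forbids this. So $n+1$ sections have a non-zero Wronskian. It is a constant, and Euler's formula then shows that these sections generate $R$. Wronskians and second fundamental forms are classical tools, see \cite{GH79}. No birational modification, vanishing theorem or characterisation of $\PP^n$ is needed.

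Theorem \ref{thm-three} is proved in Section \ref{sec-three}. For a general $w\in R_4$, the quotient $R/wR$ is the section ring of a K3 surface of degree four. There are three types of such surfaces \cite{May72}. For each type only one constant appears when the equations are lifted to $R$, and this constant cannot be zero. The link between the three types of K3 surfaces and the three cases of the theorem is due to \cite{ADL23}. Recovering a graded ring from a hypersurface section is a classical method \cite{Mor75}; Loginov \cite[Sect.11]{Log26} recently applied it to anticanonical K3 surfaces that are weighted hypersurfaces. Our contribution is to see that this method replaces both the moduli theory of \cite{ADL23} and the birational analysis of \cite{HP24}, including in the unigonal case.

We use no result of \cite{HP24} or \cite{ADL23}.

\section{Notation and basic definitions}

The ground field is $\C$. Varieties and complex spaces are reduced and irreducible. For singularities, Kawamata--Viehweg vanishing and the basepoint-free theorem we refer to \cite{KM98}. Linear equivalence is written $\sim$.

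\begin{definition}
A normal projective variety $X$ is a \emph{degeneration of $\PP^n$} if there is a projective morphism $\pi\colon\sX\to\Delta$ from a normal complex space to a disc whose scheme-theoretic fibres are $\sX_0\simeq X$ and $\sX_t\simeq\PP^n$ for $t\neq0$.
\end{definition}

Let $X$ be a normal projective variety of dimension $n$ with smooth locus $U$. For a Weil divisor $D$ we have $H^0(X,D)=H^0(U,D)$, and we set
$$R(X,D)=\bigoplus_{k\geq0}H^0(X,kD).$$
If $D$ is $\Q$-Cartier and ample, this is a finitely generated domain of dimension $n+1$, and $X=\Proj R(X,D)$.

Fix an ample divisor $A$. A torsion-free sheaf $\sF$ on $U$ or on $X$ has a first Chern class in $\operatorname{Cl}(X)$. So it has a degree $\deg\sF=c_1(\sF)\cdot A^{n-1}$ and, if $\sF\neq0$, a slope $\mu(\sF)=\deg\sF/\rk\sF$. It is \emph{semistable} if no non-zero subsheaf has larger slope. Semistability can be tested on $U$, and it is preserved by duals and by twists with line bundles on $U$. A morphism from a semistable sheaf to a semistable sheaf of smaller slope is zero.

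\section{The limit of the hyperplane class}\label{sec-setup}

For klt degenerations the next statement is essentially \cite[Prop.4.4, Prop.4.6]{HP24}. Step 1 is the usual semicontinuity argument, cf.\ \cite[Lemma 2.1]{EV85}.

\begin{proposition}\label{prop-H}
Let $X$ be a normal degeneration of $\PP^n$. Then $X$ carries an ample $\Q$-Cartier Weil divisor $H$ such that
$$-K_X\sim(n+1)H,\qquad H^n=1,\qquad h^0(X,kH)\geq\binom{n+k}{n}\quad\text{for all }k\geq0.$$
\end{proposition}

\begin{proof}
The morphism $\pi$ is flat, hence smooth outside $X_{\rm sing}$. We shrink $\Delta$ whenever necessary.

{\em Step 1. Specialisation.}
Let $\sL$ be a reflexive sheaf of rank one on $\sX$. It is invertible outside $X_{\rm sing}$, and it has the same degree $k$ on all $\sX_t$ with $t\neq0$. Set $\sL_0=(\sL|_X)^{**}$. By Grauert's theorems $\pi_*\sL$ is coherent of rank $h^0(\PP^n,\sO(k))$. It is torsion-free, so we may assume that it is free.

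A section of $\sL$ vanishing on $U$ is divisible by $t$ outside $X_{\rm sing}$, and hence everywhere by reflexivity. Thus a basis of $\pi_*\sL$ restricts to linearly independent sections on $U$, and
\begin{equation}\label{eq-semi}
h^0(X,\sL_0)\geq h^0(\PP^n,\sO(k)).
\end{equation}
If $k=0$, then $\sL_0$ and its dual both have a non-zero section, so $\sL_0\simeq\sO_X$. It follows that in general the class of $\sL_0$ depends only on $k$.

{\em Step 2. A sheaf with $k=1$.}
Let $\sA$ be a $\pi$-ample line bundle, of degree $d$ on the general fibre. Choose coordinates $(t,z_1,\dots,z_n)$ on $\sX$ centred at a point of $U$. The ideal
$$\sI=(z_1^d)+(z_1,\dots,z_n)^{d+1}$$
defines a subspace of $\sX$ which is finite and flat over $\Delta$ and supported on the section $\{z=0\}$.

A polynomial of degree at most $d$ that vanishes to order $d$ at the origin is homogeneous. Hence for $t\neq0$ the sections of $\sA|_{\sX_t}\simeq\sO(d)$ vanishing on this subspace are the multiples of $\ell_t^d$, where $\ell_t$ is an equation of the hyperplane tangent to $\{z_1=0\}$ at $z=0$. So the morphism of vector bundles $\pi_*\sA\to\pi_*(\sA/\sI\sA)$ has a one-dimensional kernel at every $t\neq0$. Its kernel sheaf is therefore generated by a section $f$ of $\sA$ which restricts to a non-zero multiple of $\ell_t^d$ for $t\neq0$.

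Let $\sH$ be the reduced divisor formed by the components of $\{f=0\}$ other than $X$. It meets $\sX_t$ in a hyperplane, and by Sard's theorem the multiplicity is one for general $t$. Thus $\sO_\sX(\sH)$ has $k=1$.

{\em Step 3. Conclusion.}
Define $H$ by $\sO_X(H)\simeq\sO_\sX(\sH)_0$. Step 1 gives $K_X\sim-(n+1)H$ and $\sA|_X\simeq\sO_X(dH)$. In particular $H$ is $\Q$-Cartier and ample, and $(dH)^n=d^n$ by flatness. The inequalities follow from \eqref{eq-semi}.
\end{proof}

\section{Stability}\label{sec-stability}

Let $H$ be a Weil divisor on a normal projective variety $X$ of dimension $n$. In a local trivialisation of $\sO_U(H)$ a section $s$ is a function, and its \emph{first jet} is
$$j(s)=(s,ds)\in\sO_U\oplus\Omega_U.$$
Changing the trivialisation by a unit $g$ transforms jets by $(f,\eta)\mapsto(gf,\,g\eta+f\,dg)$, a linear map of determinant $g^{n+1}$. So the jets are sections of a vector bundle $J$ of rank $n+1$ on $U$, with
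\begin{equation}\label{eq-det}
\det J\simeq\sO_U(K_X+(n+1)H).
\end{equation}

\begin{lemma}\label{lem-jets}
Assume that $T_X$ is semistable and $\mu(T_X)>\deg H$. If some sections of $\sO_X(H)$ are linearly independent over $\C$, then their first jets are linearly independent over $\C(X)$.
\end{lemma}

\begin{proof}
Otherwise choose $s_1,\dots,s_r$, independent over $\C$, whose jets form a minimal dependent set. On $U$ consider
$$\sM=\Big\{a\in\sO_U^{\oplus r}\ \Big|\ \sum a_is_i=0\Big\},\qquad
\delta\colon\sM\to\Omega_U(H),\quad a\mapsto\sum a_i\,ds_i.$$
The map $\delta$ is independent of the trivialisation because $\sum a_is_i=0$. Its kernel $\sK$ is the sheaf of relations between the jets. By minimality $\sK$ has rank one. It is reflexive, hence a line bundle on $U$.

{\em Step 1. We have $\deg\sK\geq-\deg H$.}
Since $\sO_U^{\oplus r}/\sM$ is a non-zero subsheaf of $\sO_U(H)$, we have $\deg\sM\geq-\deg H$. The sheaf $\Omega_U(H)$ is semistable of slope $\deg H-\mu(T_X)<0$, so its subsheaf $\sM/\sK$ has degree at most zero. Thus $\deg\sK\geq\deg\sM\geq-\deg H$.

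{\em Step 2. The second fundamental form vanishes.}
Let $\xi$ be a local vector field and $a$ a local section of $\sK$. Set $\xi(a)=(\xi(a_1),\dots,\xi(a_r))$. Differentiating $\sum a_is_i=0$ and using $\delta(a)=0$, we find $\xi(a)\in\sM$. Since $\xi(ga)=g\,\xi(a)+\xi(g)\,a$ for any function $g$, the map
$$T_U\otimes\sK\to\Omega_U(H),\qquad\xi\otimes a\mapsto\delta(\xi(a))$$
is well defined and $\sO_U$-linear. Both sheaves are semistable. The source has slope $\mu(T_X)+\deg\sK>0$ by Step 1, and the target has negative slope. So the map is zero, which means that $\xi(a)\in\sK$.

{\em Step 3. Conclusion.}
Choose a rational generator $a$ of $\sK$ with one coordinate equal to $1$. For every $\xi$, the vector $\xi(a)$ is a multiple of $a$ in which this coordinate is $0$, so $\xi(a)=0$. Hence all the $a_i$ are constant. Now $\sum a_is_i=0$ contradicts the independence of the $s_i$.
\end{proof}

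\begin{proof}[Proof of Theorem \ref{thm-stability}]
Let $H$ be as in Proposition \ref{prop-H}, set $R=R(X,H)$, and choose linearly independent $s_0,\dots,s_n\in R_1$. We have
$$\mu(T_X)=\frac{n+1}{n}\deg H>\deg H,$$
so by Lemma \ref{lem-jets} the Wronskian $j(s_0)\wedge\dots\wedge j(s_n)$ is not zero. By \eqref{eq-det} it is a section of $\sO_U$, hence a non-zero constant. Thus the $j(s_i)$ form a basis of $J$ at every point of $U$.

Let $f\in R_k$ with $k\geq1$. In each local trivialisation there are unique regular functions $f_0,\dots,f_n$ such that
$$kf=\sum f_is_i,\qquad df=\sum f_i\,ds_i.$$
A change of trivialisation replaces $s_i$ by $gs_i$ and $f$ by $g^kf$. It replaces $f_i$ by $g^{k-1}f_i$, because
$$\sum g^{k-1}f_i\,d(gs_i)=g^k\,df+kg^{k-1}f\,dg=d(g^kf).$$
So the $f_i$ glue to elements of $R_{k-1}$, and $f=\frac1k\sum f_is_i$. By induction on $k$, the sections $s_0,\dots,s_n$ generate $R$. Therefore $X=\Proj R$ is a closed subvariety of $\PP^n$ of dimension $n$, that is, $X\simeq\PP^n$.
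\end{proof}

\begin{remark}
On $U$, the canonical extension $0\to\sO_X\to\mathcal E_X\to T_X\to0$ defined by $c_1(H)$ is $J^*(H)$. Suppose that $\mathcal E_X$ is semistable instead of $T_X$. Then $J$ is semistable of degree zero, so the line bundle $\sK=\ker(\sO_U^{\oplus r}\to J)$ in the proof of Lemma \ref{lem-jets} has non-negative degree. Each non-zero coordinate $\sK\to\sO_U$ is then an isomorphism, so $\sK$ is generated by a constant vector. This is the same contradiction as before, and again $X\simeq\PP^n$. Hence \cite[Thm.6.1]{HP24} holds without smoothness in codimension two, as its authors expected.
\end{remark}

\section{Threefolds}\label{sec-three}

\subsection{Reduction to a K3 surface}

We recall four classical results.

\begin{fact}[Riemann--Roch, {\cite[(10.2), (10.3)]{Rei87}}]\label{fact-RR}
For a projective threefold $X'$ with terminal singularities,
$$\chi(X',-K_{X'})=\tfrac12(-K_{X'})^3+3\chi(\sO_{X'})-\sum\frac{b(r-b)}{2r}.$$
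The sum runs over a finite collection of pairs of integers $0<b<r$, which is empty if and only if $K_{X'}$ is Cartier.
\end{fact}

\begin{fact}[Shokurov \cite{Sho80}, Reid \cite{Rei83}; see also \cite{Amb99}]\label{fact-elephant}
On a Fano threefold with canonical Gorenstein singularities, a general anticanonical divisor is a normal irreducible surface with Du Val singularities whose minimal resolution is a K3 surface.
\end{fact}

\begin{fact}[{\cite{May72,SD74}; see also \cite[Ch.2]{Huy16}}]\label{fact-K3}
Let $L$ be a nef divisor with $L^2=4$ on a K3 surface. Then either $|L|$ is basepoint-free, or $L\sim3F+B$, where $|F|$ defines an elliptic fibration over $\PP^1$ and $B$ is a section.
\end{fact}

\begin{fact}[Weierstrass form, {\cite[Ch.11]{Huy16}}]\label{fact-W}
In the second case let $u,v$ be a basis of $H^0(F)$ and let $b\in H^0(B)$ be non-zero. There are $\tilde y\in H^0(4F+2B)$, $\tilde z\in H^0(6F+3B)$ and binary forms $a_8,a_{12}$ of degrees $8$ and $12$ such that
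$$\tilde z^2=\tilde y^3+a_8(u,v)\,b^4\tilde y+a_{12}(u,v)\,b^6,$$
and $v/u$, $\tilde y/(u^4b^2)$, $\tilde z/(u^6b^3)$ generate the function field of the surface.
\end{fact}

From now on $X$ is a degeneration of $\PP^3$ with canonical singularities, $H$ is given by Proposition \ref{prop-H}, and $R=R(X,H)$.

\begin{proposition}\label{prop-K3}
There are a non-zero element $w\in R_4$, a K3 surface $S$ and a nef divisor $L$ on $S$ with $L^2=4$ such that
$$\bar R:=R/wR\simeq R(S,L).$$
We have $\dim\bar R_k=2k^2+2$ for $k\geq1$. The homomorphism of graded algebras $R\to\bar R$ does not split.
\end{proposition}

\begin{proof}
{\em Step 1. $X$ is Gorenstein.}
Here we follow the argument of \cite[Prop.7.1]{HP24}. Let $X'\to X$ be a crepant terminalisation \cite[Thm.6.23]{KM98}. Then $-K_{X'}$ is nef and big with $(-K_{X'})^3=64$. Kawamata--Viehweg vanishing and Fact \ref{fact-RR} give
$$35\leq h^0(X,4H)=h^0(X',-K_{X'})=35-\sum\frac{b(r-b)}{2r}.$$
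So $K_{X'}$ is Cartier. By the basepoint-free theorem $-mK_{X'}$ is globally generated for all $m\gg0$, hence is the pull-back of a Cartier divisor on $X$. Taking two consecutive values of $m$, we see that $K_X$ is Cartier.

{\em Step 2. Construction of $(S,L)$.}
Let $S_0=\{w=0\}$ be a general member of $|-K_X|=|4H|$, and let $\nu\colon S\to S_0$ be its minimal resolution. By Fact \ref{fact-elephant}, $S$ is a K3 surface. Since $S_0$ is Cartier, $X$ is smooth along the smooth locus of $S_0$. Thus $H$ restricts to an ample $\Q$-Cartier Weil divisor $D$ on $S_0$, with $D^2=4$. The restriction map $R\to R(S_0,D)$ has kernel $wR$. In particular $h^0(S_0,D)\geq4$.

Set $L=\lceil\nu^*D\rceil=\nu^*D+E$. The $\Q$-divisor $E$ is effective and exceptional, so $R(S,L)=R(S_0,D)$. Kawamata--Viehweg vanishing and Riemann--Roch on $S$ yield
$$4\leq h^0(S,L)=2+\tfrac12L^2=4+\tfrac12E^2.$$
The intersection form is negative definite on exceptional divisors, so $E=0$. Hence $L$ is nef with $L^2=4$, and $h^0(S,kL)=2k^2+2$ for $k\geq1$.

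{\em Step 3. Restriction is surjective.}
The ring $R(S,L)$ has the Hilbert function of a quartic surface in $\PP^3$. Therefore
$$\binom{k+3}{3}\leq\dim R_k=\sum_{j\geq0}\dim\bar R_{k-4j}\leq\sum_{j\geq0}\dim R(S,L)_{k-4j}=\binom{k+3}{3}.$$
Equality holds for all $k$, so $\bar R=R(S,L)$.

{\em Step 4. There is no splitting.}
A splitting would identify $R$ with the polynomial ring $\bar R[w]$. Then $X$ would be birational to $S\times\PP^1$, and a resolution of $X$ would have $h^2(\sO)=1$. But $X$ has rational singularities, and $H^2(X,\sO_X)=0$ by Kawamata--Viehweg vanishing.
\end{proof}

We will use the following consequences without further mention. The map $R_k\to\bar R_k$ is bijective for $k\leq3$, so elements and relations of degree at most three lift uniquely to $R$. The algebra $R$ is generated by $w$ and lifts of homogeneous generators of $\bar R$. Finally, since $\dim R=4$, any surjection onto $R$ from a finitely generated domain of dimension four is an isomorphism.

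\subsection{The basepoint-free case}

\begin{proposition}\label{prop-free}
If $|L|$ is basepoint-free, then $X$ is as in case (1) or (2) of Theorem \ref{thm-three}.
\end{proposition}

\begin{proof}
Let $x_0,\dots,x_3$ be a basis of $R_1=\bar R_1$, and let $A\subset\bar R$ be the subalgebra it generates. Then $\bar R$ is finite over $A$, and $A$ is the homogeneous coordinate ring of the image $Q\subset\PP^3$ of $S$. The surface $Q$ is non-degenerate and its degree divides $4$.

{\em 1st case. $Q=\{f=0\}$ is a quartic.}
Comparing Hilbert functions gives $\bar R=A$. In $R$ we have $f(x_0,\dots,x_3)=\lambda w$ with $\lambda\in\C$, and $\lambda\neq0$ because $R\to\bar R$ does not split. So $R=\C[x_0,\dots,x_3]$ and $X\simeq\PP^3$.

{\em 2nd case. $Q$ is a quadric.}
Being irreducible, $Q$ has rank at least three, so $A$ is normal. Since $\dim A_2=9$, we can choose $y\in\bar R_2\setminus A_2$. By normality $y\notin\Frac A$, so the sum $A+Ay$ is direct. In degree $k\geq1$ it has dimension $(k+1)^2+(k-1)^2=2k^2+2$. Hence $\bar R=A\oplus Ay$, and $\bar R$ is presented over $A$ by a single relation $y^2+a_2y+a_4=0$ with $a_i\in A_i$.

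The equation of $Q$ has degree two, so $A$ lifts to a subalgebra of $R$. In $R$ we have $y^2+a_2y+a_4=\lambda w$, and again $\lambda\neq0$ because there is no splitting. So $R$ is the polynomial ring $A[y]$. Its subring of even degree is $R(Q,-K_Q)[y]$, which is the section ring of the tautological bundle on $\PP(\sO_Q\oplus\sO_Q(-K_Q))$. Thus $X$ is the cone in case (2).
\end{proof}

\subsection{An example}

Give the variables $\tau,x,y,z,w$ the degrees $0,1,2,3,4$. We call a monomial $\tau^ix^ey^qz^\beta w^\gamma$ \emph{admissible} if
$$i\leq3e+2q+3\beta.$$
The admissible monomials are exactly the products of $w$ and of
\begin{equation}\label{eq-gens}
x_i=\tau^ix\ \ (0\leq i\leq3),\qquad y_i=\tau^iy\ \ (0\leq i\leq2),\qquad z_i=\tau^iz\ \ (0\leq i\leq3).
\end{equation}

\begin{example}\label{ex-Xu}
Let $R_u$ be the subalgebra of
$$\C[\tau,x,y,z,w]/(z^2-y^3-x^2w)$$
spanned by the admissible monomials, and set $X_u=\Proj R_u$. The ring $R_u$ is a finitely generated domain of dimension four. The bound $3e+2q+3\beta$ equals $6$ for each of $z^2$, $y^3$ and $x^2w$. So the admissible monomials with $\beta\leq1$ form a basis of $R_u$.
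\end{example}

The rest of this subsection only serves to match $X_u$ with the description in \cite[Ex.7.16]{HP24}, which we recall. Let $C_0$ be the negative section and $d$ a fibre of the Hirzebruch surface $\mathbb F_4$. Choose homogeneous coordinates $u,v,c,y$ on $\mathbb F_4$, of classes $d$, $d$, $C_0$, $C_0+4d$. Let $\zeta$ be the tautological class on
$$P=\PP\big(\sO(12d+2C_0)\oplus\sO(6d)\oplus\sO\big),$$
and let $X_0,X_1,X_2$ be the fibre coordinates, of classes $\zeta-12d-2C_0$, $\zeta-6d$, $\zeta$. The variety of \cite{HP24} is the anticanonical model of the divisor $Y\in|2\zeta-12d|$ with equation
$$X_1^2+c\,\tilde s\,X_0^2+c^2s_6\,X_0X_1+c^2X_0X_2=0.$$
Here $s_6\in H^0(6d)$, and $\tilde s\in H^0(12d+3C_0)$ defines a smooth curve disjoint from $C_0$.

\begin{lemma}\label{lem-match}
For all such $\tilde s$ and $s_6$ we have $\Proj R(Y,-K_Y)\simeq X_u$.
\end{lemma}

\begin{proof}
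After rescaling $y$ we can write $\tilde s=-y^3+cs'$. Taking $-(X_2+s_6X_1+s'X_0)$ as the new coordinate $X_2$, the equation becomes
\begin{equation}\label{eq-Y}
X_1^2=c\,y^3X_0^2+c^2X_0X_2.
\end{equation}
Since $K_P=12d-3\zeta$, we have $-K_Y=\zeta|_Y$. Moreover $H^1(P,k\zeta-Y)=0$ for all $k\geq0$: for $k\leq1$ all direct images on $\mathbb F_4$ vanish, and for $k\geq2$ the divisor is nef on the toric variety $P$. So $R(Y,-K_Y)$ has as a basis the monomials
$$u^jv^ic^py^qX_0^\alpha X_1^\beta X_2^\gamma\quad\text{with}\quad\beta\leq1,\quad p+q=2\alpha,\quad i+j+4q=12\alpha+6\beta.$$
The substitution $(u,v,c,y,X_0,X_1,X_2)\mapsto(1,\tau,x^2,y,1,xz,w)$ turns \eqref{eq-Y} into $x^2(z^2-y^3-x^2w)=0$. It sends the monomial above to $\tau^ix^{2p+\beta}y^qz^\beta w^\gamma$, which has degree $4(\alpha+\beta+\gamma)$. The condition $j\geq0$ says exactly that this monomial is admissible.

Conversely, if $\beta\leq1$ and $4$ divides $e+2q+3\beta$, then $e=2p+\beta$ with $p\geq0$ and $p+q$ even. So the substitution maps our basis bijectively to a basis of $\bigoplus_k(R_u)_{4k}$, and the two rings are isomorphic.
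\end{proof}

\subsection{The unigonal case}

\begin{proposition}\label{prop-unigonal}
If $|L|$ is not basepoint-free, then $R\simeq R_u$.
\end{proposition}

\begin{proof}
{\em Step 1. The ring $\bar R$.}
By Fact \ref{fact-K3} we have $L\sim3F+B$. In the notation of Fact \ref{fact-W}, set
$$\tau=v/u,\qquad x=u^3b\in\bar R_1,\qquad y=u^2\tilde y\in\bar R_2,\qquad z=u^3\tilde z\in\bar R_3.$$
These elements generate a subalgebra $C\subset\Frac\bar R$ of dimension three. Hence $C=\C[\tau,x,y,z]/(g)$, where $g$ is the irreducible polynomial
$$g=z^2-y^3-a_8(1,\tau)\,x^4y-a_{12}(1,\tau)\,x^6.$$
The elements \eqref{eq-gens} lie in $\bar R$, and so do all admissible monomials $\tau^ix^ey^qz^\beta$. Those with $\beta\leq1$ are linearly independent. Sorting them by $m=2q+3\beta$, we find that their number in degree $k\geq1$ is
$$\sum_{0\leq m\leq k,\ m\neq1}(3k-2m+1)=2k^2+2.$$
So they form a basis of $\bar R$. In particular the $x_i,y_i,z_i$ generate $\bar R$.

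{\em Step 2. Lifting $\tau$.}
Denote the unique lifts of $x_i,y_i,z_i$ to $R$ by the same letters. In $\Frac R$ set $x=x_0$, $y=y_0$, $z=z_0$ and $\tau=x_1/x_0$; note that $\tau\notin\C$. We claim that \eqref{eq-gens} holds in $\Frac R$.

The relations $x_0x_{i+1}=x_1x_i$ and $x_0y_{i+1}=x_1y_i$ have degree at most three, so they hold in $R$. For the $z_i$ there are constants $\kappa_i,\kappa_i'$ such that
$$x_0z_{i+1}-x_1z_i=\kappa_iw,\qquad x_1z_{i+1}-x_2z_i=\kappa_i'w.$$
The second left-hand side is $\tau$ times the first, so $\kappa_i'=\tau\kappa_i$. This forces $\kappa_i=0$ and proves the claim. Thus every admissible monomial in $\tau,x,y,z$ lies in $R$ and maps to the same monomial in $\bar R$.

{\em Step 3. Lifting the Weierstrass equation.}
All monomials of $g$ and of $\tau^6g$ are admissible. Evaluated in $\Frac R$, these two polynomials therefore give elements of $R$ that map to zero in $\bar R$. So
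$$g=wr,\qquad\tau^6g=wr'\qquad\text{with } r,r'\in R_2.$$
Then $x_0^6r'=x_1^6r$. Identifying $R_2$ with $\bar R_2$, we get $r'=\tau^6r$ in $C$. By Step 1,
$$\bar R_2=\{\,\varphi(\tau)\,x^2+\psi(\tau)\,y\ \mid\ \deg\varphi\leq6,\ \deg\psi\leq2\,\},$$
and $x^2,y$ are linearly independent over $\C[\tau]$. As both $r$ and $\tau^6r$ lie in $\bar R_2$, we must have $r=\lambda x^2$ with $\lambda\in\C$. Thus $g=\lambda x^2w$ in $R$.

{\em Step 4. Conclusion.}
If $\lambda=0$, our lifts define a homomorphism $C\to\Frac R$ whose restriction to $\bar R$ splits $R\to\bar R$. So $\lambda\neq0$ by Proposition \ref{prop-K3}. Set
$$w'=\lambda w+a_8(1,\tau)\,x^2y+a_{12}(1,\tau)\,x^4.$$
All its monomials are admissible, so $w'\in R_4$, and $R$ is generated by $w'$ and the $x_i,y_i,z_i$. The equation $g=\lambda x^2w$ now reads
$$z^2=y^3+x^2w'.$$
We obtain a graded surjection $R_u\to R$. It is an isomorphism because $R_u$ is a domain of dimension four.
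\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-three}]
Let $(S,L)$ be as in Proposition \ref{prop-K3}. If $|L|$ is basepoint-free, Proposition \ref{prop-free} gives case (1) or (2). Otherwise Proposition \ref{prop-unigonal} and Lemma \ref{lem-match} give case (3).
\end{proof}

\end{document}
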